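# The Schrödinger operator with a magnetic field vanishing on a broken line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the magnetic Laplacian in the plane when the field is piecewise linear and changes sign across a broken line. The essential spectrum of this model operator starts at the Montgomery constant, and eigenvalues below this threshold were known for sharp corners. We prove that such an eigenvalue exists for every opening angle smaller than $\pi$. The proof compares the operator with an explicit one-dimensional functional. We also show that an almost flat corner creates an eigenvalue when the field takes the two values $\pm1$.

## 1. Introduction

### 1.1. Model operators for vanishing fields

• *Motivation.* Consider $(-ih\nabla-\mathbf A)^2$ in dimension two, with a field $\operatorname{curl}\mathbf A$ that vanishes to first order on a curve. As $h\to0$, the lowest eigenvalues are of order $h^{4/3}$ and the eigenfunctions concentrate on the curve. This describes the onset of superconductivity in a sign-changing field [PK]. To each point of the zero set one attaches a model operator, and the ground state selects the points where the model energy is lowest.

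• *Smooth zero set.* At a regular point the model field is linear. The model energy is then the Montgomery constant $\mu_0\approx0.57$, see [Mon, Hel]. The points where the curve meets a Neumann boundary are studied in [PK], and the self-intersections in [DMR].

• *Broken zero set.* Bonnaillie-Noël and Raymond [BR] introduced the model for a corner of the zero set (see also [Ray]). They showed that its essential spectrum starts at $\mu_0$ and obtained discrete spectrum when the corner is sharp enough. The other openings were explored numerically. To our knowledge it has remained open whether every corner creates an eigenvalue, as it does in a Dirichlet waveguide.

• *Related corner problems.* For the Neumann magnetic Laplacian on a sector, an eigenvalue was found for almost flat corners in [BFKR], and recently for all convex corners by Kachmar and Sundqvist [KS]. Miranda [Mir] treated almost flat corners between two constant fields $1$ and $b\in(-1,0)$. In these works a small bend gains energy at first order in the angle. For a field that is odd across its zero line this first-order term vanishes, and the second-order term has no evident sign.

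### 1.2. The operator

For $\theta\in(0,\frac\pi2)$ we set
$$A_\theta(x)=x_1x_2\sin\theta-\tfrac12x_1|x_1|\cos\theta,\qquad \mathcal L_\theta=D_{x_1}^2+(D_{x_2}-A_\theta)^2\quad\text{on }L^2(\mathbb R^2),$$
where $D=-i\partial$. The magnetic field is
$$B_\theta(x)=x_2\sin\theta-|x_1|\cos\theta .$$
It vanishes on a broken line of opening $2\theta$. We write $Q_\theta$ for the quadratic form of $\mathcal L_\theta$ and $\lambda(\theta)$ for the bottom of its spectrum. Throughout,
$$m=\cot\theta,\qquad \tau=m^2 .$$

### 1.3. Problematic

We address the following questions.

- Is $\lambda(\theta)<\mu_0$ for all $\theta$, or does the eigenvalue disappear at a critical opening?
- Does an arbitrarily small bend create an eigenvalue when the first-order gain is absent?

We prove that $\lambda(\theta)$ is a discrete eigenvalue below $\mu_0$ for every $\theta\in(0,\frac\pi2)$ (Theorem 6.2). We also answer the second question positively for the field $\operatorname{sgn}B_\theta$ (Proposition 7.1). This is the case $b=-1$, which [Mir] does not cover.

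As in [BFKR, KS], our quasi-modes are real on the bisector and are extended by reflection and complex conjugation. Convexity in the slope is used in [KS]. Freezing a sector by a dilation in one direction is a standard device, see for instance [Pop, Proposition 6.1]. The additional ingredient here is that the transverse profile is translated and narrowed near the corner, together with a cubic phase.

### 1.4. Organization of the paper

Section 2 collects identities and bounds for the Montgomery ground state. Section 3 locates the essential spectrum. Section 4 reduces the problem to one dimension. Section 5 treats the flat and the sharp corners in closed form. Section 6 treats the remaining openings, using a table of elementary integrals. Section 7 deals with the step field.

## 2. The model operator on the line

The lowest eigenvalue of $D_t^2+(t^2/2-\xi)^2$ on $L^2(\mathbb R)$ reaches its minimum $\mu_0$ at some $\xi_0\in\mathbb R$ [Mon, Hel]. By a partial Fourier transform, $\mu_0$ is the bottom of the spectrum for any linear field with unit gradient. Let $\phi$ be the positive normalized eigenfunction at $\xi_0$. It is even, and it decays exponentially with its derivatives. We set $\langle p\rangle=\int p\,\phi^2$ and
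$$K=\|\phi'\|^2,\qquad n=\langle t^2\rangle,\qquad J=\|t\phi'+\tfrac12\phi\|^2,$$
$$H_2=t^2-n,\qquad H_3=tH_2-\frac{2K}{n}\,t,\qquad e=2n-\frac{2K}{n}.$$
Thus $t^3-3nt=H_3-et$.

**Lemma 2.1.** *We have $\xi_0=n/2$, $\mu_0=\frac32K$ and $J=\frac9{20}+\frac45Kn$. The polynomials $1,t,H_2,H_3$ are orthogonal for $\phi^2dt$. Their squared norms are $1$, $n$, $2K$ and*
$$N=\frac65+\frac{14}5Kn-\frac{4K^2}{n}.$$

*Proof.* The Feynman–Hellmann formula gives $\xi_0=n/2$, so the potential is $W=H_2^2/4$. The density $\rho=\phi^2$ solves $\rho'''=4(W-\mu_0)\rho'+2W'\rho$. Hence, for every polynomial $p$,
$$\langle 4p'(W-\mu_0)+2pW'-p'''\rangle=0 .$$
With $p=t$ we get $3\langle H_2^2\rangle=4\mu_0$. Since $\mu_0=K+\langle W\rangle$, this gives $\mu_0=\frac32K$ and $\langle H_2^2\rangle=2K$. With $p=t^3$ we get
$$\langle t^2H_2^2\rangle=\tfrac65+\tfrac{14}5Kn. \tag{2.1}$$
The orthogonality and the value of $N$ follow. Finally $J=\|t\phi'\|^2-\frac14$ and $\|t\phi'\|^2=1+\langle t^2(\mu_0-W)\rangle$. ∎

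We now bound these constants by combining the moment identities with positivity, as in the bootstrap method of [HHK].

**Lemma 2.2.** *We have*
$$0.3778<K<0.3802,\qquad 0.686<n<0.712,\qquad 0.26<e<0.363,\qquad J<\tfrac23,\qquad N<\tfrac76 .$$

*Proof.* Let $u$ be normalized, let $k=\|u'\|^2$, and let $V$ be the variance of $t^2$ for the measure $u^2dt$. Optimizing over $\xi$ and over the dilations of $u$ gives $\mu_0\le3(k^2V/16)^{1/3}$, that is $K^3\le k^2V/2$. For $u$ proportional to $(15+5t^2+t^4)\exp(-t^2/2)$ we find
$$k=\frac{533}{2346},\qquad V=\frac{5413}{1564}-\Big(\frac{903}{782}\Big)^2 .$$
Therefore $K^3<0.05492$ and $K<0.3802$.

The scalar product of $t\phi'+\frac12\phi$ and $H_2\phi$ equals $-n$. By the Cauchy–Schwarz inequality,
$$n^2\le2KJ=0.9K+1.6K^2n,$$
which forces $n<0.712$.

Next we expand $\|\phi'+(\frac35t+\frac18tH_2)\phi\|^2\ge0$ and use (2.1). This yields
$$K(1.3+0.04375\,n)+0.11\,n\ge0.58125 .$$
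With the two upper bounds we obtain $n>0.686$ and $K>0.3778$. The other inequalities follow from the formulas for $e$, $J$ and $N$. ∎

## 3. Essential spectrum

The next result is due to [BR]. We recall the argument because it is used again in Section 7.

**Proposition 3.1.** *The bottom of the essential spectrum of $\mathcal L_\theta$ is $\mu_0$.*

*Proof.* In each half-plane $\{\pm x_1>0\}$ the field is linear with unit gradient. Translating compactly supported quasi-modes of the linear field along one branch of the zero line gives the upper bound.

For the lower bound, take functions $\chi_1,\dots,\chi_4$ that are smooth away from the origin, homogeneous of degree $0$, and satisfy $\sum\chi_j^2=1$. We choose $\chi_1,\chi_2$ supported in the two half-planes. We choose $\chi_3,\chi_4$ supported in thin cones around the two halves of the axis $\{x_1=0\}$. On each of these cones $B_\theta$ has a fixed sign and $|B_\theta|\ge c|x|$.

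Let $u\in C_0^\infty(\{|x|>L\})$. For $j=1,2$ we have $Q_\theta(\chi_ju)\ge\mu_0\|\chi_ju\|^2$. For $j=3,4$ we have
$$Q_\theta(\chi_ju)\ge\Big|\int B_\theta|\chi_ju|^2\Big|\ge cL\|\chi_ju\|^2 .$$
For large $L$ the IMS formula gives $Q_\theta(u)\ge(\mu_0-CL^{-2})\|u\|^2$. Persson's lemma [Per] concludes the proof. ∎

## 4. Reduction to a one-dimensional functional

On $\{x_1\ge0\}$ we use the coordinates
$$t=x_2\sin\theta-x_1\cos\theta\in\mathbb R,\qquad r=\frac{x_1}{\cos\theta}\ge0,$$
and we set $y(t)=t^2/2-\xi_0$.

**Lemma 4.1.** *Let $G(r,t)$ and $\vartheta(r,t)$ be real and locally Lipschitz, with $\partial_t\vartheta(0,t)=y(t)$. Assume that the integrals below are finite. Then there is $u$ in the form domain such that $\|u\|^2=2m\iint G^2\,dr\,dt$ and*
$$Q_\theta(u)=2m\iint\Big\{(\partial_tG-\partial_rG)^2+\frac{(\partial_rG)^2}{\tau}+G^2\big[(\partial_r\vartheta-y)^2+\tau(\partial_t\vartheta-\partial_r\vartheta)^2\big]\Big\}\,dr\,dt .$$

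*Proof.* Let $s=x_1\sin\theta+x_2\cos\theta=m(t+r)$. The coordinates $(s,t)$ are orthonormal and the field equals $t$. Hence $A_\theta\,dx_2=-y\,ds+d\Phi$ on the half-plane, for some real function $\Phi$.

On the line $x_1=0$ we have $A_\theta=0$ and $ds=m\,dt$. So $\Phi-m\vartheta$ is constant there, and we may assume that it vanishes. The function $u=G\exp(i(\Phi-m\vartheta))$ is then real on this line. Its energy density is
$$|dG|^2+G^2|y\,ds-m\,d\vartheta|^2 .$$
The derivatives along the orthonormal axes are $m^{-1}\partial_r$ and $\partial_t-\partial_r$, and $ds\,dt=m\,dr\,dt$.

We extend $u$ by $u(-x_1,x_2)=\overline{u(x_1,x_2)}$. The two traces agree. Since $A_\theta$ is odd in $x_1$, the two halves have the same energy. ∎

We call *path* a family of real Lipschitz functions $f,\Lambda,\delta,g,b,w$ on an interval $[0,a]$ such that $\Lambda>0$,
$$g(0)=1,\qquad b(0)=w(0)=0,$$
and
$$\text{either}\quad f(a)=0\quad\text{or}\quad(\Lambda,\delta,g,b,w)(a)=(1,0,0,0,0).$$
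The functions $f$, $\delta$ and $\sqrt\Lambda$ will be the amplitude, the center and the width of the profile. The functions $g,b,w$ will describe the phase. We set
$$P=\delta'(1-g)+b',\qquad R=w'-\delta'b+\frac n2\Lambda'(1-g)-\frac e6\Lambda g'-\delta,$$
$$\begin{aligned}
U={}&K\Big[\frac{(1+\delta')^2+\tau^{-1}\delta'^2}{\Lambda}+\frac{\Lambda^2}2\big((1-P)^2+\tau(g-P)^2\big)-\frac32\Big]\\
&+(1+\tau^{-1})\frac{J\Lambda'^2}{4\Lambda^2}+(1+\tau)\frac{N\Lambda^3g'^2}{36}+n\Lambda\big(R^2+\tau(R-b)^2\big)+\frac{\tau\,w^2}{1+\tau},
\end{aligned}$$
and
$$\mathcal E=\int_0^a\big((1+\tau^{-1})f'^2+f^2U\big)\,dr .$$

**Proposition 4.2.** *For every path and every $\kappa>0$ there is $u$ in the form domain such that*
$$\|u\|^2=2m\Big(\int_0^af^2+\frac{f(a)^2}{2\kappa}\Big),\qquad Q_\theta(u)-\mu_0\|u\|^2=2m\Big(\mathcal E+\frac{1+\tau^{-1}}2\,\kappa f(a)^2\Big).$$
*In particular, $\lambda(\theta)<\mu_0$ as soon as some path has $\mathcal E<0$.*

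*Proof.* For $r>a$ we set $f(r)=f(a)\exp(-\kappa(r-a))$ and keep the other functions constant. Then $f^2U=0$ for $r>a$. Let
$$v=\frac{t-\delta}{\sqrt\Lambda},\qquad G=f\,\Lambda^{-1/4}\phi(v).$$

*The amplitude.* We have $\partial_tG=f\Lambda^{-3/4}\phi'(v)$ and
$$\partial_rG=\Lambda^{-1/4}\Big[f'\phi-\frac{f\delta'}{\sqrt\Lambda}\phi'-\frac{f\Lambda'}{2\Lambda}\big(v\phi'+\tfrac12\phi\big)\Big].$$
The functions $\phi$, $\phi'$ and $v\phi'+\frac12\phi$ are orthogonal. After integration in $t$, the first two terms of Lemma 4.1 therefore give
$$(1+\tau^{-1})\Big(f'^2+f^2\frac{J\Lambda'^2}{4\Lambda^2}\Big)+f^2K\,\frac{(1+\delta')^2+\tau^{-1}\delta'^2}{\Lambda}.$$

*The phase.* Below, $H_2$ and $H_3$ are evaluated at $v$. With $\bar y=\frac12(\delta^2+n(\Lambda-1))$ we have
$$y=\tfrac12\Lambda H_2+\delta\sqrt\Lambda\,v+\bar y .$$
We define $\vartheta$, up to a function of $r$, by
$$\partial_t\vartheta=\tfrac g2\Lambda H_2+(\delta+b)\sqrt\Lambda\,v+\bar y+w .$$
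This equals $y$ at $r=0$. Since $\Lambda H_2=(t-\delta)^2-n\Lambda$, differentiation in $r$ gives
$$\partial_t\partial_r\vartheta=\tfrac{g'}2\Lambda H_2+P\sqrt\Lambda\,v+R+\delta+\tfrac e6\Lambda g' .$$
We integrate in $t$ and use $v^3-3nv=H_3-ev$:
$$\partial_r\vartheta=\tfrac{g'}6\Lambda^{3/2}H_3+\tfrac P2\Lambda H_2+(R+\delta)\sqrt\Lambda\,v+c(r).$$
We choose the free function of $r$ so that $c=\bar y+\frac{\tau}{1+\tau}w$. Then
$$\begin{aligned}
\partial_r\vartheta-y&=\tfrac{g'}6\Lambda^{3/2}H_3+\tfrac{P-1}2\Lambda H_2+R\sqrt\Lambda\,v+\tfrac{\tau w}{1+\tau},\\
\partial_t\vartheta-\partial_r\vartheta&=-\tfrac{g'}6\Lambda^{3/2}H_3+\tfrac{g-P}2\Lambda H_2+(b-R)\sqrt\Lambda\,v+\tfrac{w}{1+\tau}.
\end{aligned}$$
The orthogonality relations of Lemma 2.1 and $\mu_0=\frac32K$ give the remaining terms of $U$. The last assertion follows from the min-max principle when $\kappa$ is small. ∎

## 5. Upper bounds for flat and sharp corners

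From now on $z=1-r/a$, and a bar over an expression denotes its mean value on $[0,a]$.

**Proposition 5.1.** *If $\cot^2\theta\le\frac12$, then $\lambda(\theta)\le\mu_0-5\cdot10^{-5}\cot^4\theta$.*

*Proof.* We take
$$a=\frac5{2\sqrt\tau},\quad f=\Lambda=1,\quad b=0,\quad g=z^4,\quad \delta=\frac{a\tau}6z^3,\quad w=\frac3{10}z^2(1-z^2).$$
With $q=\frac5{12}-\frac{4e}{15}$ we have
$$\delta'=-\tfrac\tau2z^2,\qquad P=-\tfrac\tau2z^2(1-z^4),\qquad R=-\sqrt\tau\,\big(\tfrac3{25}(2z-4z^3)+qz^3\big).$$
Integrating these polynomials, we obtain
$$\begin{aligned}
\frac{\mathcal E}{a\tau}={}&K\Big[-\frac{23}{126}+\frac{2\tau}{77}+(1+\tau)\Big(\frac1{20}+\frac{4\tau}{585}\Big)\Big]+\frac{16(1+\tau)N}{1575}\\
&+(1+\tau)\,n\Big(\frac{q^2}7-\frac{36q}{875}+\frac{132}{21875}\Big)+\frac{2}{875(1+\tau)} .
\end{aligned}$$
Lemma 2.2 gives $0.319<q<0.348$. For $\tau\le\frac12$ the four terms are at most $-0.0337$, $0.0178$, $0.0097$ and $0.0023$. Hence $\mathcal E<-0.009\sqrt\tau$.

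We apply Proposition 4.2 with $\kappa=0.006\,\tau^{3/2}$. It gives $\|u\|^2\le2m\cdot85\,\tau^{-3/2}$ and $Q_\theta(u)-\mu_0\|u\|^2\le-2m\cdot0.0045\sqrt\tau$. The result follows. ∎

**Proposition 5.2.** *If $\cot^2\theta\ge6$, then $\lambda(\theta)<\mu_0$.*

*Proof.* Let $x=1/\tau\in(0,\frac16]$. On $[0,4]$ we take
$$f=\Big(1-\frac{r^2}{16}\Big)^2,\qquad \Lambda=2x,\qquad g=1,\qquad b=\frac r3,$$
$$w=\frac{1-2x}2\,r\Big(\frac95-r\Big),\qquad \delta=\frac{9(1-2x)}{10}+\frac1{20}-\Big(1-\frac{3x}2\Big)r .$$
Then $P=\frac13$, $R=\frac r3-\frac1{20}$ and $\int f'^2=\frac3{16}\int f^2$.

For the probability measure proportional to $f^2dr$, the first four moments of $r$ are $\frac{63}{64}$, $\frac{16}{11}$, $\frac{21}8$ and $\frac{768}{143}$. So the mean of $R^2$ is less than $0.1314$, and the mean of $w^2$ is less than $0.1584(1-2x)^2$. By Lemma 2.2,
$$\frac{\mathcal E}{\int f^2}\le\frac{3(1+x)}{16}-0.3778\Big(1-\frac{37}{72}x-\frac{145}{72}x^2\Big)+1.424\,(0.1314\,x+0.0025)+0.1584\,\frac{(1-2x)^2}{1+x}.$$
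The right-hand side is convex in $x$. It is less than $-0.028$ at $x=0$ and less than $-0.010$ at $x=\frac16$. We conclude with Proposition 4.2. ∎

## 6. Intermediate openings

**Proposition 6.1.** *If $\frac12\le\cot^2\theta\le6$, then $\lambda(\theta)<\mu_0$.*

*Proof.* Let $\sigma=z^2(3-2z)$. We use the paths
$$f=1+\alpha\sigma,\qquad \Lambda=1-\varepsilon\sigma,\qquad g=z^4,$$
$$\delta=a(-d_1z+d_3z^3-d_4z^4),\qquad b=a\beta z(1-z^2),\qquad w=\gamma z^2(1-z^2),$$
with one choice of parameters for each of three intervals $[\tau_-,\tau_+]$:

| $[\tau_-,\tau_+]$ | $a$ | $\alpha$ | $\varepsilon$ | $d_1$ | $d_3$ | $d_4$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|---|---|
| $[\frac12,\frac32]$ | 3 | 0 | 0.18 | 0.07 | 0.19 | 0 | 0.04 | 0.45 |
| $[\frac32,3]$ | 3.2 | 0.2 | 0.4 | 0.15 | 0.42 | 0.08 | 0.08 | 0.7 |
| $[3,6]$ | 3.3 | 0.4 | 0.6 | 0.2 | 0.56 | 0.16 | 0.12 | 0.9 |

Let $R_0$ be the function $R$ with $(n,e)$ replaced by $(0.7,0.3)$. By Lemma 2.2,
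$$|R-R_0|\le0.007|\Lambda'|+0.0105|g'| .$$
In the three cases $f^2\Lambda\le1.04$. Moreover $\overline{\Lambda'^2}=6\varepsilon^2/(5a^2)$ and $\overline{g'^2}=16/(7a^2)$, with $a\ge3$ and $\varepsilon\le0.6$. Hence
$$\overline{f^2\Lambda(R-R_0)^2}<5\cdot10^{-5}. \tag{6.1}$$

We introduce eight numbers, which depend neither on $\tau$ nor on $\phi$:
$$I_1=\overline{f^2\Big(\frac{(1+\delta')^2}\Lambda+\frac{\Lambda^2(1-P)^2}2-\frac32\Big)},\qquad I_2=\overline{f^2\delta'^2/\Lambda},\qquad I_3=\tfrac12\,\overline{f^2\Lambda^2(g-P)^2},$$
$$I_4=\overline{f'^2+f^2\Lambda'^2/(6\Lambda^2)},\qquad I_5=\tfrac7{216}\,\overline{f^2\Lambda^3g'^2},$$
$$I_6=\overline{f^2\Lambda R_0^2},\qquad I_7=\overline{f^2\Lambda(R_0-b)^2},\qquad I_8=\overline{f^2w^2}.$$
Each is the integral over $0\le z\le1$ of an explicit polynomial, divided by $\Lambda$ or $\Lambda^2$ in the case of $I_1,I_2,I_4$. Their evaluation gives the following upper bounds:

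| $[\tau_-,\tau_+]$ | $I_1$ | $I_2$ | $I_3$ | $I_4$ | $I_5$ | $I_6$ | $I_7$ | $I_8$ |
|---|---|---|---|---|---|---|---|---|
| $[\frac12,\frac32]$ | −0.1770 | 0.0519 | 0.0510 | 0.0009 | 0.0048 | 0.0001 | 0.0011 | 0.0052 |
| $[\frac32,3]$ | −0.4068 | 0.2588 | 0.0489 | 0.0111 | 0.0026 | 0.0027 | 0.0037 | 0.0163 |
| $[3,6]$ | −0.5840 | 0.5897 | 0.0333 | 0.0423 | 0.0012 | 0.0059 | 0.0025 | 0.0341 |

The coefficient of $K$ in $\mathcal E/a$ is $I_1+I_2/\tau+I_3\tau$. It is convex in $\tau$ and negative at $\tau_\pm$, so we may replace $K$ by its lower bound. For the terms containing $R$ we use (6.1) and the inequality $(X+Y)^2\le1.1X^2+11Y^2$. With Lemma 2.2 we get $\mathcal E/a\le F(\tau)$ on $[\tau_-,\tau_+]$, where
$$\begin{aligned}
F(\tau)={}&0.3778\Big(I_1+\frac{I_2}\tau+I_3\tau\Big)+\Big(1+\frac1\tau\Big)I_4+(1+\tau)(I_5+0.0004)\\
&+0.7832\,(I_6+\tau I_7)+\frac{\tau_+}{1+\tau_+}I_8 .
\end{aligned}$$
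The function $F$ is convex. The table gives
$$F(\tfrac12)<-0.003,\quad F(\tfrac32)<-0.005\qquad\text{for the first path,}$$
$$F(\tfrac32)<-0.016,\quad F(3)<-0.015\qquad\text{for the second path,}$$
$$F(3)<-0.006,\quad F(6)<-0.001\qquad\text{for the third path.}$$
So $\mathcal E<0$ on each interval, and Proposition 4.2 applies. ∎

Propositions 3.1, 5.1, 5.2 and 6.1 together give our main result.

**Theorem 6.2.** *For every $\theta\in(0,\frac\pi2)$ we have $\lambda(\theta)<\mu_0$, and $\lambda(\theta)$ is a discrete eigenvalue of $\mathcal L_\theta$.*

**Corollary 6.3.** *Let $\Omega$ be a bounded open neighborhood of the corner, and let $\lambda_1(h)$ be the first Dirichlet eigenvalue of $(hD_{x_1})^2+(hD_{x_2}-A_\theta)^2$ on $\Omega$. Then*
$$\lim_{h\to0}h^{-4/3}\lambda_1(h)=\lambda(\theta)<\mu_0 .$$

*Proof.* By scaling, $h^{-4/3}\lambda_1(h)$ is the first Dirichlet eigenvalue of $\mathcal L_\theta$ on $h^{-1/3}\Omega$. It is at least $\lambda(\theta)$. It converges to $\lambda(\theta)$ because $C_0^\infty(\mathbb R^2)$ is a form core. ∎

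Thus a corner of any opening lowers the leading term of the semiclassical ground state energy.

## 7. Particular case of a step field

We replace $B_\theta$ by $\operatorname{sgn}B_\theta$, and $A_\theta$ by the primitive of this field in $x_1$ that vanishes at $x_1=0$.

Let $\Theta_0$ be the de Gennes constant, that is, the minimum over $\xi$ of the first Neumann eigenvalue of $D_t^2+(t-\xi)^2$ on $\mathbb R_+$. It is reached at $\xi_1=\sqrt{\Theta_0}$. It is also the bottom of the spectrum for a straight step between the fields $1$ and $-1$, see [DHS].

In this section $y=|t|-\xi_1$, and $\phi$ is the even extension of the de Gennes ground state, normalized on $\mathbb R$. We use the identities (see [FH] and [KS, Lemma 2.1])
$$\langle y\rangle=0,\quad\langle y^2\rangle=\frac{\Theta_0}2,\quad\langle y^3\rangle=\frac{C_1}2,\quad\langle y^4\rangle=\frac38\big(1+\Theta_0^2-3\xi_1C_1\big),$$
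where $C_1$ is one third of the square of the boundary value of the normalized half-line ground state. We also use the enclosures of [BN]:
$$0.5901<\Theta_0<0.5902,\qquad 0.7681<\xi_1<0.7682,\qquad 0.253<C_1<0.255 .$$

**Proposition 7.1.** *There is $\theta_0<\frac\pi2$ such that, for $\theta\in(\theta_0,\frac\pi2)$, the magnetic Laplacian with field $\operatorname{sgn}B_\theta$ has a discrete eigenvalue below $\Theta_0$.*

*Proof.* The field has modulus $1>\Theta_0$ in the two cones used for Proposition 3.1. The same argument therefore shows that there is no essential spectrum below $\Theta_0$. Lemma 4.1 holds for the present $y$, with the same proof.

Let $Y(t)=\int_0^ty=\frac12\operatorname{sgn}(t)(y^2-\Theta_0)$. We take
$$G=\phi(t)\big(1+mt\,\psi(mr)\big),\qquad \vartheta=Y(t)\,\eta(mr),$$
with $\psi(x)=\frac25\exp(-4x/3)$ and $\eta(x)=\exp(-5x/3)$. We multiply $G$ by $\exp(-\kappa r)$ and let $\kappa\to0$. Then half of the difference between the energy and $\Theta_0\|u\|^2$ tends to a polynomial in $m$. Its constant term vanishes by the eigenvalue equation, and its linear term vanishes by parity in $t$. The coefficient of $m^2$ is
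$$\int_0^\infty\Big(\psi^2+\langle t^2\rangle\psi'^2+\psi'+\langle Y^2\rangle\eta'^2+\langle y^2\rangle\eta^2-4\langle tyY\rangle\psi\eta'\Big)\,dx .$$
The identities and enclosures above give
$$\langle t^2\rangle=\tfrac32\Theta_0<0.886,\qquad\langle Y^2\rangle=\tfrac14\langle y^4\rangle<0.0718,\qquad\langle y^2\rangle<0.2951,$$
$$4\langle tyY\rangle=\tfrac34-\tfrac14\Theta_0^2-\tfrac54\xi_1C_1<0.421 .$$
The coefficient is therefore at most
$$\tfrac3{50}\big(1+\tfrac{16}9\cdot0.886\big)-\tfrac25+\tfrac3{10}\big(\tfrac{25}9\cdot0.0718+0.2951\big)+\tfrac29\cdot0.421<-0.003 .$$
The polynomial is negative for small $m>0$, and the min-max principle concludes the proof. ∎

**Remark 7.2.** For the step field we prove nothing about the other openings. We also do not know whether $\theta\mapsto\lambda(\theta)$ is monotone.
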